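# Energy-parity MDPs without games: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Doyen stated that almost-sure winning in energy-parity Markov decision processes (MDPs) is in NP ∩ coNP and is decidable in pseudo-polynomial time. Mayr, Schewe, Totzke and Wojtczak found an error in the proof and repaired it by a chain of reductions ending in two-player energy-Büchi games. We give a direct proof from textbook facts about MDPs. The least initial credit is the least function that passes two tests: one is an ordinary parity MDP, and the other is graph reachability. The same argument gives the polynomial-time result for mean-payoff parity MDPs.

## 1. Results and prior work

An MDP $M$ is a finite directed graph $(Q,E)$ in which every state has a successor. At a *controlled* state, a strategy chooses the next edge, possibly using the history and randomisation. At a *random* state, each outgoing edge $e$ is taken with a given rational probability $\delta(e)>0$.

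Edges have integer weights $w(e)\in[-W,W]$, written in binary, with $W\ge1$. States have priorities in $\mathbb N$. There are $n$ states, $m$ edges and $d$ distinct priorities.

For a play $q_0q_1\dots$, let $S_t$ be the sum of its first $t$ weights, and let $\mathrm{MP}=\liminf S_t/t$. The play satisfies *parity* if the least priority seen infinitely often is even. With initial credit $k$, its *energy* at time $t$ is $k+S_t$.

The *least credit* $c(q)$ is the least $k\in\mathbb N$ for which some strategy from $q$ almost surely (a.s.) satisfies parity and keeps the energy nonnegative. If there is no such $k$, then $c(q)=\infty$.

**Theorem A (energy parity).**

1. Deciding whether $c(q)<\infty$, and deciding whether $c(q)\le k$ for a given binary $k$, are in UP ∩ coUP, hence in NP ∩ coNP.
2. The function $c$ can be computed with $O(dmn^3W)$ arithmetic operations plus at most $n+1$ rounds of linear programming. Each round solves the usual mean-payoff linear program on disjoint parts of $M$.

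**Theorem B (mean-payoff parity).** For rational $\nu$, the states from which "parity and $\mathrm{MP}\ge\nu$" can be won a.s. are computable in polynomial time. The same holds for "parity and $\mathrm{MP}>\nu$". Finite memory suffices in the strict case, but not always in the non-strict case.

### Prior work

Chatterjee and Doyen [5] proved Theorem B, with the memory statements coming from [7, 13]. Dantam and Mayr [11] recently showed that memoryless randomised strategies suffice in the strict case.

For energy parity, [5] claimed membership in NP ∩ coNP, time $O(dmn^5W)$, and winning strategies with memory $2nW$. Mayr, Schewe, Totzke and Wojtczak [14] showed that **the memory claim is false** and that the reduction in [5] is incorrect. They re-proved membership in NP ∩ coNP, with time $\tilde O(dmn^5W)$ plus a polynomial term for linear programming.

Theirs is the simplest correct proof I know. It uses:

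1. the theory of two-player energy-Büchi games [6];
2. a gadget reduction from energy-Büchi MDPs to those games;
3. an auxiliary storage-parity objective, reduced to the Büchi case by copying the MDP for each even priority;
4. an auxiliary storage-mean-payoff objective, with a further reduction;
5. the mean-payoff parity theorem;
6. a composition of three strategies.

Their later extension to stochastic games [15] partly builds on this proof and is, by their account, considerably harder.

### What is new

The new step is a local test for a proposed credit function (Section 4), which replaces items 1–4. One comparison property of this test gives the bound on credits, the algorithm, and both the NP and coNP certificates. Item 5 is proved here in a few lines, and item 6 needs only two strategies. No result about games, energy objectives or combined objectives is assumed.

There are two by-products: the certificates are unique, and the pseudo-polynomial term is smaller by a factor $n^2$ than the one stated in [5, 14]. A recent preprint [19] announces strongly polynomial bounds for mean-payoff games. I have not checked it and do not use it. Such an algorithm could supersede these by-products through the game-based route, but it would not remove that route's reductions.

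Section 6 treats the remaining clauses of [5]. It refutes the memory bound in general and proves it for Büchi conditions. It also shows that the running time must depend on the probabilities, and recovers the original operation count for the fair-coin MDPs used in [5].

### Borrowed ideas

Alternating between saving energy and gambling, and pruning states until both are possible, is the Bailout/Gain idea of [14, 15]. Raising a potential follows the energy-game algorithm of Brim et al. [4]. Martingales built from the mean-payoff linear program appear in [3]. The principle that a least fixed point of a monotone nonexpansive map can be recognised locally appears in [1, 2].

## 2. Standard facts

An *end component* is a strongly connected subgraph, with at least one edge, that contains every edge of $M$ leaving its random states. For a function $h$ on states, define the *reduced weight*

$$w_h(q,r)=h(q)+w(q,r)-h(r).$$

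The first $t$ reduced weights of a play sum to $h(q_0)+S_t-h(q_t)$.

Besides elementary Markov chain theory, we use four facts.

**F1** [9, 12]. Under any strategy, the edges taken infinitely often a.s. form an end component. The maximal end components inside a given subgraph can be computed in time $O(mn)$.

**F2** [8, 9, 12]. The states from which parity alone can be won a.s. are computable in time $O(dmn)$. A single pure memoryless strategy wins from all of them. Almost-sure reachability is a special case.

**F3** [16, Chapters 8–9]. For an end component $V$, consider the linear program in variables $g$ and $h(q)$ that minimises $g$ subject to

- $w_h(e)\le g$ for each edge $e$ of $V$ leaving a controlled state;
- $\sum_{e\text{ leaving }q}\delta(e)\,w_h(e)\le g$ for each random state $q$ of $V$.

It has an optimal solution in which some constraint at every state is an equality. This is the average-reward optimality equation for communicating MDPs.

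**F4** [18]. A supermartingale $X_t$ with $X_0=0$ and bounded increments a.s. satisfies $\limsup X_t/t\le0$. It converges a.s. on the event that it is bounded below. The first statement follows from Azuma's inequality. The second is the convergence theorem applied to $X$ stopped on first falling below $-k$, for each $k$.

Call an end component *even* if its least priority is even. The *blocks* of a subgraph are the maximal even end components inside it. The blocks of a set $Z\subseteq Q$ are those of the subgraph it induces.

Two even end components that share a state have an even end component as their union, so blocks are disjoint. A block with least priority $i$ is a maximal end component of the part of the subgraph with priorities at least $i$. Hence the blocks can be computed in time $O(dmn)$.

By F1, almost every play that eventually stays in a subgraph and satisfies parity eventually uses only edges of one of its blocks.

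## 3. Drift inside a block

**Lemma 1.** Let $V$ be an even end component, and let $(g,h)$ be any optimal solution of its linear program.

(a) Under any strategy, almost every play that eventually uses only edges of $V$ has $\limsup S_t/t\le g$. If also $g\le0$ and $S_t$ is bounded below, the play eventually uses only edges with $w_h=0$.

(b) From every state of $V$, some strategy stays in $V$ and a.s. achieves parity and $\mathrm{MP}=g$. For each $\varepsilon>0$, some finite-memory strategy stays in $V$ and a.s. achieves parity and $\mathrm{MP}\ge g-\varepsilon$.

*Proof.* Let $X_t$ be the sum of $w_h(e)-g$ over those of the first $t$ edges $e$ that belong to $V$. The constraints make $X_t$ a supermartingale under every strategy. On a play that eventually uses only edges of $V$,

$$S_t=X_t+gt+O(1).\tag{1}$$

(a) The first claim follows from (1) and F4. If $g\le0$ and $S_t$ is bounded below, then $X_t$ is bounded below, so it converges. Now (1) forces $g=0$. The increments of $X_t$ take finitely many values, so they are eventually zero.

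(b) We may choose $h$ as in F3. Fix a state $z$ of least priority in $V$. The strategy normally takes edges of $V$ with $w_h=g$. At certain scheduled times it makes a *detour* of $n$ steps, during which it stays in $V$ and follows shortest paths towards $z$.

Whatever the past, a detour visits $z$ with probability at least some fixed positive constant. So infinitely many detours give parity a.s.

Outside detours, the increments of $X_t$ have conditional mean zero. Their sum is a.s. $o(t)$, by F4 applied to that sum and its negative. Each detour step contributes $O(1)$. If detours start at times $nj^2$ for $j\ge1$, then (1) gives $S_t/t\to g$. If they start at the multiples of a period $P\ge n$, then $\mathrm{MP}\ge g-O(1/P)$, and the strategy needs only a counter modulo $P$. ∎

**Proof of Theorem B.** Let $U$ be the union of the blocks of $Q$ with $g\ge\nu$, or with $g>\nu$ in the strict case. By Lemma 1(a), almost every winning play visits $U$. By Lemma 1(b), every state of $U$ is winning, with finite memory in the strict case. So a state is winning exactly when $U$ can be reached from it a.s. Blocks, linear programs and almost-sure reachability all take polynomial time.

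For the need for infinite memory (cf. [7]), take controlled states $a$ and $b$ of priorities 1 and 0. Give $a$ a loop of weight 0, and add edges $a\to b\to a$ of weight $-1$ each. Here $g=0$, so parity and $\mathrm{MP}\ge0$ can be won. A finite-memory strategy that wins parity visits $b$ with positive frequency, so it has $\mathrm{MP}<0$. ∎

### The reachability test

Following [15], say that a play satisfies *Gain* if it satisfies parity and $S_t$ is bounded below.

For $Z\subseteq Q$, define a target set $T(Z)$ as follows. For each block $V$ of $Z$, compute an optimal solution $(g,h)$ by a fixed polynomial-time algorithm.

- If $g>0$, put the states of $V$ into $T(Z)$.
- Otherwise, put into $T(Z)$ the states of all blocks of the subgraph $\{e\in V:w_h(e)=0\}$.

Let $R(Z)$ be the set of states of $Z$ that have a path inside $Z$ to $T(Z)$. Computing it takes $O(dmn)$ operations and one round of linear programming.

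**Lemma 2.**

(a) If some strategy from $q$ a.s. stays in $Z$ and satisfies Gain, then $q\in R(Z)$.

(b) If $R(Z)=Z$ and no random state of $Z$ has an edge leaving $Z$, then such a strategy exists from every $q\in Z$.

*Proof.* (a) Almost every play ends up in a block $V$ of $Z$. If $g>0$, it has reached $T(Z)$. Otherwise, by Lemma 1(a), it eventually uses only edges of $V$ with $w_h=0$. It then ends up in a block of that subgraph, and again reaches $T(Z)$.

(b) Choose uniformly among the edges inside $Z$ until $T(Z)$ is reached, which happens a.s. In a block with $g>0$, continue with Lemma 1(b). In a block of edges with $w_h=0$, choose uniformly among its edges. Then all its states are a.s. visited infinitely often, and $S_t$ stays bounded because the weights telescope. ∎

## 4. The least credit is the least certificate

### The local test

Let $f:Q\to\mathbb N\cup\{\infty\}$ be a proposed credit function. Build a parity MDP $M_f$ from the states where $f$ is finite, a winning sink and a losing sink. Treat each edge $e$ leaving one of those states as follows:

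- if $w_f(e)=0$, keep it;
- if $w_f(e)>0$, redirect it to the winning sink;
- if $w_f(e)<0$, redirect it to the losing sink. This includes edges into states where $f=\infty$.

A state $q$ with $f(q)<\infty$ **passes at $f$** if parity can be won a.s. from $q$ in $M_f$.

The test can also be read in $M$. Start at $q$ with energy $f(q)$, and compare the energy with the value of $f$ at the current state. Call a play *$f$-good* if either

- the two differ at some time, and the energy is the larger at the first such time; or
- they never differ, and parity holds.

Then $q$ passes at $f$ exactly when some strategy makes the play $f$-good a.s.

**Lemma 3 (comparison).** Suppose $f\le f'$ and $f(q)=f'(q)<\infty$. If $q$ passes at $f'$, then $q$ passes at $f$.

*Proof.* Consider an $f'$-good play from $q$. As long as its energy equals $f'$, the energy is at least $f$. Either this lasts forever and parity holds, or it ends with the energy exceeding $f'$, and hence $f$. In both cases the play is $f$-good. ∎

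Call $f$ a **certificate** if, with $Z=\{f<\infty\}$, every state of $Z$ passes at $f$ and $R(Z)=Z$.

**Lemma 4.** The function $c$ is a certificate, and $c\le f$ for every certificate $f$.

*Proof.* Take a winning strategy from $q$ with credit $c(q)<\infty$. After any history of positive probability, the rest of the strategy wins with the current energy as its credit. Hence a.s.

$$c(q)+S_t\ge c(q_t)\quad\text{for all }t.\tag{2}$$

Parity also holds a.s. So almost every play is $c$-good, stays in $\{c<\infty\}$, and satisfies Gain. By Lemma 2(a), $c$ is a certificate.

Now let $f$ be a certificate with $Z=\{f<\infty\}$ nonempty. We combine two strategies.

*The saving strategy.* By F2, a pure memoryless strategy $\sigma$ wins in $M_f$ from all of $Z$. Every edge chosen by $\sigma$, and every edge leaving a random state of $Z$, has $w_f\ge0$, since otherwise it would lead to the losing sink. In particular, these edges stay in $Z$.

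When $\sigma$ is played in $M$, the *surplus*, meaning the energy minus $f$ of the current state, therefore never decreases. If the surplus stays bounded, then from some time $t$ on the play uses only edges with $w_f=0$. For each fixed $t$, the probability of doing so and violating parity is zero, because $\sigma$ wins in $M_f$ from $q_t$. So under $\sigma$, a.s. the energy tends to infinity or parity holds.

*The gambling strategy.* By Lemma 2(b), each $r\in Z$ has a strategy $\tau_r$ that a.s. stays in $Z$ and satisfies Gain. Since $Z$ is finite, there is a $K\in\mathbb N$ such that, under every $\tau_r$,

$$\Pr(S_t\ge-K\text{ for all }t)\ge\tfrac12 .$$

*The combination.* Let $F=\max_Z f$. Start at $q\in Z$ with energy $f(q)$, and alternate two phases.

- **Save.** Follow $\sigma$ until the energy is at least $F+K+W$.
- **Gamble.** From the current state $r$, follow $\tau_r$ until the energy is more than $K$ below its level at the start of this phase.

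Throughout a gamble, including after its last step, the energy is at least $F$. So the surplus is never negative, and neither is the energy.

Each gamble lasts forever with conditional probability at least $1/2$. Hence a.s. some phase lasts forever. An endless saving phase has bounded energy, so it a.s. satisfies parity. An endless gamble a.s. satisfies parity by the choice of $\tau_r$. Thus $c(q)\le f(q)$. ∎

Put $N=(n-1)W$.

**Lemma 5.** Every finite value of $c$ is at most $N$.

*Proof.* Suppose not. Then either all finite values of $c$ are positive, or two consecutive finite values differ by more than $W$. In either case $\{c<\infty\}$ splits into a nonempty set $H$ and a possibly empty set $L$ such that $c\ge1$ on $H$ and

$$c(q)>c(r)+W\qquad(q\in H,\ r\in L).$$

Let $f=c-1$ on $H$ and $f=c$ elsewhere. The states of $L$ pass at $f$ by Lemma 3.

An edge from $H$ to $L$ has $w_f\ge0$. In $M_f$ it therefore leads to the winning sink or to a state that passes. Every other edge leaving a state of $H$ has $w_f=w_c$. So the states of $H$ also pass at $f$: play as in $M_c$ until an edge into $L$ is taken, and win from there.

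Thus $f$ is a certificate that is smaller than $c$ on $H$, contradicting Lemma 4. ∎

## 5. Proof of Theorem A

Call $f:Q\to\mathbb N\cup\{\infty\}$ *stable* if every state $q$ with $f(q)\le N$ passes at $f$. If $f$ is not stable, a *raise* adds 1 to $f(q)$ at a state $q$ that violates this condition. Repeated raises end in a stable function $f^*$.

**The function $f^*$ is the least stable function above $f$.** Indeed, let $f\le f'$ with $f'$ stable. A raise at $q$ could break this inequality only if $f(q)=f'(q)\le N$. But then $q$ passes at $f'$, hence at $f$ by Lemma 3, so it is not raised.

Let $0_Z$ be 0 on $Z$ and $\infty$ elsewhere, and put $f_Z=(0_Z)^*$. Its values on $Z$ are at most $N+1$.

> **Algorithm.** Start with $Z=Q$. Replace $Z$ by $\{q\in R(Z): f_Z(q)\le N\}$ until $Z$ no longer changes. Output $f_Z$.

### Correctness

We show that $Z\supseteq\{c<\infty\}$ throughout. Suppose this holds at the start of a round. Then $c\ge0_Z$, and $c$ is stable by Lemma 4, so $f_Z\le c$.

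Let $c(q)<\infty$. Lemma 5 gives $f_Z(q)\le N$. By (2), a winning strategy from $q$ stays in $Z$ and satisfies Gain, so $q\in R(Z)$ by Lemma 2(a). Hence $q$ is kept.

At termination $f_Z$ is a certificate, so $c\le f_Z$ by Lemma 4. The output is therefore $c$.

### Running time

There are at most $n+1$ rounds. When $Z$ shrinks to $Z'$, we have $f_Z\le f_{Z'}$, because $f_{Z'}$ is stable and above $0_Z$. So we can compute $f_{Z'}$ by resuming the raises from $\max(f_Z,0_{Z'})$.

The whole run then makes at most $n(N+1)\le n^2W$ raises. Finding a raise, or confirming stability, costs $O(dmn)$ by F2. Each round also computes $R(Z)$ once. This proves part 2.

### Guessing instead of raising

Only the computation of $f_Z$ can take more than polynomial time. Its result can be checked quickly.

**Lemma 6.** Let $f$ be finite exactly on $Z$, and let $f^-=\max(f-1,0)$. Then $f=f_Z$ if and only if $(f^-)^*=f$.

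*Proof.* If $f=f_Z$, then $0_Z\le f^-\le f_Z$, so $(f^-)^*=f_Z$.

Conversely, suppose $(f^-)^*=f$. Then $f$ is stable, so $f\ge f_Z$. Let $k\in\mathbb N$ be least with $f\le f_Z+k$, and suppose $k\ge1$. Then $f^-\le f_Z+k-1$. The function $f_Z+k-1$ is stable, because adding a constant changes no reduced weight. Hence

$$f=(f^-)^*\le f_Z+k-1,$$

contradicting the choice of $k$. So $k=0$. ∎

The condition $(f^-)^*=f$ is checked deterministically in polynomial time. Perform raises from $f^-$, reject if more than $n$ are needed, and otherwise compare the result with $f$.

A nondeterministic machine can thus run the algorithm in polynomial time. In each round it guesses the values of $f_Z$ on $Z$ from $\{0,\dots,N+1\}$ and checks them by Lemma 6. Exactly one sequence of guesses survives, and it yields $c$. So both decision problems and their complements are in UP. This proves part 1. ∎

## 6. The memory and time clauses of the original statement

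This section is not needed for Theorems A and B.

### Finite memory does not suffice

The following is a variant of the example in [14]. State $b$ has priority 1, and states $a,s,u$ have priority 2. Only $s$ is random. The edges are

$$a\xrightarrow{+1}b\xrightarrow{0}a,\qquad a\xrightarrow{-1}s,\qquad s\xrightarrow{+2}u\xrightarrow{0}a,\qquad s\xrightarrow{0}a .$$

The edge $s\to u$ has probability $\pi\in(0,1)$. So at $a$ the controller either earns one unit by visiting $b$, or bets one unit and wins the bet with probability $\pi$.

If $\pi>1/2$, betting whenever the energy is positive wins from credit 0, because the biased walk a.s. returns to 0 only finitely often.

No finite-memory strategy wins with any credit. To satisfy parity, its finite Markov chain must reach a bottom component that avoids $b$. There, any number of consecutive lost bets has positive probability.

### The memory bound holds for Büchi conditions

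**Proposition 7.** If all priorities are 0 or 1, one can win with the least credit using $2N+1\le2nW$ memory values, updated after each edge.

*Proof.* Let $Z=\{c<\infty\}$, and let $\sigma$ be the saving strategy for $f=c$. By (2), each $q\in Z$ has a path inside $Z$ to priority 0. Let $\ell(q)\le n-1$ be the length of a shortest one.

Keep a counter $x$, initially $c(q_0)$, and update it by $x:=\min(x+w(e),2N)$. It never exceeds the true energy. Call the pair $(q,x)$ *rich* if $x\ge N+W\ell(q)$. At a rich pair with $\ell(q)>0$, the controller follows a shortest path. Otherwise it follows $\sigma$.

A shortest-path step from a rich pair leads to a rich pair. All other possible steps have $w_c\ge0$. Since $c\le N$ on $Z$, we always have $x\ge c(q)\ge0$.

Consider a bottom component of the resulting finite Markov chain. If it contains a rich pair, it contains a state of priority 0. Otherwise $x<2N$ throughout it, and only $\sigma$ is played. Then $x-c(q)$ never decreases, so it is constant on the component, and all edges used have $w_c=0$. Since $\sigma$ wins in $M_c$, the component again contains priority 0. ∎

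### The cost of the probabilities

In the example above, no credit wins if $\pi\le1/2$, since an endless sequence of bets is then a.s. unbounded below. The answer thus depends on the exact probabilities. Any time bound for general inputs must account for their encoding, as the bound in [14] does.

To make this cost explicit, suppose the probabilities at each random state have a common denominator of at most $\beta\ge1$ bits. Vaidya's algorithm [17] solves a linear program with integer data, $i$ constraints and $j$ variables in

$$O\big(((i+j)j^2+(i+j)^{1.5}j)\Lambda\big)$$

arithmetic operations. Here $\Lambda$ bounds the bit lengths of the data, of the subdeterminants of the constraint matrix, and of $i+j$.

After clearing denominators, each row of our constraint matrices has $\ell_1$-norm at most $3\cdot2^\beta$. So $\Lambda=O(n\beta+\log W)$, and one round costs $O(mn^2\Lambda)$. The whole algorithm therefore uses

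$$O(dmn^3W+mn^4\beta)$$

arithmetic operations. This is within the bound $O(dmn^5W)$ of [5] whenever $\beta=O(dnW)$. In particular it covers the normal form used there, in which all probabilities are $1/2$.

Finally, the proof in [10] for energy-mean-payoff objectives follows the algorithm of [14]. I do not address that objective, or the limit-sure problem of [14], here.

## References

1. A. Adjé, S. Gaubert, E. Goubault. Computing the smallest fixed point of order-preserving nonexpansive mappings arising in positive stochastic games and static analysis of programs. arXiv:0806.1160.
2. E. Batziou, J. Fearnley, S. Gordon, R. Mehta, R. Savani. Monotone contractions. arXiv:2411.10107.
3. T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. *Information and Computation* 222, 2013.
4. L. Brim, J. Chaloupka, L. Doyen, R. Gentilini, J.-F. Raskin. Faster algorithms for mean-payoff games. *Formal Methods in System Design* 38, 2011.
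5. K. Chatterjee, L. Doyen. Energy and mean-payoff parity Markov decision processes. MFCS 2011. arXiv:1104.2909.
6. K. Chatterjee, L. Doyen. Energy parity games. *Theoretical Computer Science* 458, 2012. arXiv:1001.5183.
7. K. Chatterjee, T. A. Henzinger, M. Jurdziński. Mean-payoff parity games. LICS 2005.
8. K. Chatterjee, M. Jurdziński, T. A. Henzinger. Quantitative stochastic parity games. SODA 2004.
9. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *Journal of the ACM* 42, 1995.
10. M. Dantam, R. Mayr. Finite-memory strategies for almost-sure Energy-MeanPayoff objectives in MDPs. ICALP 2024. arXiv:2404.14522.
11. M. Dantam, R. Mayr. Mean-payoff-parity and lifting strategies from MDPs to 2-player stochastic games. CONCUR 2026. arXiv:2606.19324.
12. L. de Alfaro. *Formal Verification of Probabilistic Systems.* PhD thesis, Stanford University, 1997.
13. H. Gimbert, Y. Oualhadj, S. Paul. Computing optimal strategies for Markov decision processes with parity and positive-average conditions. Report hal-00559173, 2011.
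14. R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. MDPs with energy-parity objectives. LICS 2017. arXiv:1701.02546.
15. R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. Simple stochastic games with almost-sure energy-parity objectives are in NP and coNP. FoSSaCS 2021. arXiv:2101.06989.
16. M. L. Puterman. *Markov Decision Processes.* Wiley, 1994.
17. P. M. Vaidya. An algorithm for linear programming which requires $O(((m+n)n^2+(m+n)^{1.5}n)L)$ arithmetic operations. *Mathematical Programming* 47, 1990.
18. D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
19. *Explicit strongly polynomial bounds for mean-payoff and parity games.* Preprint, arXiv:2612.09645, 2026.
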